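\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fM}{\mathfrak M}
\newcommand{\bp}{\mathbf p}
\DeclareMathOperator{\Hes}{Hes}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\nod}{nod}

\title{On the pair correlation of $\alpha n^{\theta}$ modulo one for almost every exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

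\begin{abstract}
For non-integer $\theta>0$ the sequence $\alpha n^\theta$ is equidistributed modulo one, and it is expected to resemble a random sequence even at the scale of the mean gap. We prove that for every $\alpha\neq0$ its pair correlation is Poissonian for almost every $\theta>0$. This was known for almost every $\theta<3/5$ and almost every $\theta>3$. The main step is an estimate for a three-dimensional exponential sum which goes beyond the third derivative test. The degenerate part of this sum is controlled by uniform bounds on sub-level sets.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a sequence is equidistributed modulo one. Its first $N$ terms then have mean gap $1/N$, and one may ask whether at this scale they behave like independent uniform points. The basic test is the pair correlation, and the most studied examples are the powers $\alpha n^\theta$.

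For a fixed exponent and a random dilation $\alpha$ the answer is complete. The pair correlation is Poissonian for almost every $\alpha$ when $\theta\ge2$ is an integer \cite{RS}, when $\theta>1$ is real \cite{AEM}, and when $0<\theta<1$ \cite{RT}. For a fixed $\alpha$ much less is known. The sequence $\sqrt n$, with the squares removed, is treated in \cite{EMV}. All small exponents are treated in \cite{LST,RSh,PC}, the current range being $\theta<77/208$.

Technau and Yesha \cite{TY} fixed $\alpha$ and took the exponent at random. They obtained Poissonian pair correlation for almost every $\theta>7$, and noted that numerical experiments point to Poisson statistics for most exponents (see also the conjecture in \cite[Section 1]{EM}). Shubin \cite{Shu} recently extended their theorem to almost every $\theta\in(0,3/5)\cup(3,\infty)$. In this paper we remove the restriction on $\theta$.

\subsection{Preliminaries to the main results}

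\begin{defn}
A real sequence $(a_n)$ has \emph{Poissonian pair correlation} if for every $s>0$
\[
\lim_{N\to\infty}\frac1N\#\left\{1\le m\ne n\le N \mid \operatorname{dist}(a_m-a_n,\Z)\le s/N\right\}=2s.
\]
\end{defn}

For $f\in C_c^\infty(\R)$ the smoothed count for our sequence is
\[
R_N(f,\theta)=\frac1N\sum_{1\le m\neq n\le N}\ \sum_{k\in\Z}f\big(N(\alpha m^\theta-\alpha n^\theta+k)\big).
\]

\subsection{Almost all exponents}

\begin{thm}\label{thm:main}
Let $\alpha\ne0$. For almost every $\theta>0$ the sequence $(\alpha n^\theta)_{n\ge1}$ has Poissonian pair correlation.
\end{thm}

We deduce this from an estimate with a power saving.

\begin{thm}\label{thm:mean}
Let $I\subseteq(0,\infty)\smallsetminus\{\frac12,1,\frac32,\frac52\}$ be a compact interval. There is $\kappa=\kappa(I)>0$ such that for all $\alpha\neq0$ and $f\in C_c^\infty(\R)$,
\[
\int_I\Big|R_N(f,\theta)-\int_\R f\Big|\,d\theta\ll_{\alpha,f,I}N^{-\kappa}.
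\]
\end{thm}

\begin{rem*}
Some exponents must be excluded in Theorem \ref{thm:main}, for instance the integers when $\alpha=1$. The four values omitted in Theorem \ref{thm:mean} are the points at which the proof passes from one estimate to another.
\end{rem*}

\subsection{Proof ideas and organization of the paper}

As in \cite{TY}, we expand $R_N$ into the exponentials $e(\alpha j(m^\theta-n^\theta))$ and integrate over $\theta$. We do not expand the full variance. We first apply van der Corput's inequality in $(m,n)$ with shifts slightly longer than $N^{1/2}$. This leaves about $N^{3/2}$ sums $\cS_h$ over $(j,m,n)$, and we need $|\cS_h|\le N^{3/2-c}$ on average.

For $1<\theta<5/2$, a second differencing followed by Poisson summation gives exactly $N^{3/2}$. There is therefore no room for a loss where the phase degenerates. We avoid such a loss by showing that the third derivative of the phase always defines a plane cubic with at worst nodes, so that the relevant sub-level sets have essentially linear measure. The remaining power of $N$ comes from cancellation in the dual sum, as in the classical theory of exponent pairs.

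Tame geometry keeps the sub-level estimates uniform in the parameters. It is used in this way for exponential sums in \cite{Ber} and for oscillatory integrals in \cite{BGZZ}.

\begin{itemize}
\item Section \ref{sec:prelim} contains the sub-level estimates and states the non-degeneracy of the phase, which is verified in Appendix \ref{app}.
\item Section \ref{sec:red} reduces Theorems \ref{thm:main} and \ref{thm:mean} to two propositions on the sums $\cS_h$.
\item Sections \ref{sec:unif} and \ref{sec:gain} prove these propositions.
\end{itemize}

\subsubsection*{Notational conventions}
\begin{itemize}
\item We fix $f$, $I$ and, without loss of generality, $\alpha>0$. The letters $c,C$ denote positive constants which depend only on $I$ and may change from line to line.
\item We choose $\delta,\zeta,\epsilon>0$ in this order, each small in terms of $I$ and the preceding ones. Constants implied by $\ll$ may depend on all of these data.
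\item We put $Z=N^\epsilon$ and write $X\lesssim X'$ for $X\ll Z^CX'$. A quantity is \emph{negligible} if it is $O_A(N^{-A})$ for every $A$.
\item $e(x)=e^{2\pi ix}$, and $|S|$ is the Lebesgue measure of $S$. The function $0\le\chi\le1$ is smooth, equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$.
\item For a ternary cubic form $g$ we write $\|g\|$ for its largest coefficient in absolute value, $\disc g$ for its discriminant, and $\Hes g=\det g''$ for its Hessian, which is again a cubic form.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Sub-level sets}

\begin{lem}\label{lem:poly}
Let $(K_\xi)_{0<\xi<1}$ be a semialgebraic family of compact sets, and let $g$ be a continuous semialgebraic function which is positive on each of them. There is $A$ such that $g\ge\xi^A$ on $K_\xi$ for all small $\xi$.
\end{lem}

\begin{proof}
The function $\xi\mapsto\min_{K_\xi}g$ is positive and semialgebraic where it is defined, and such functions are polynomially bounded.
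\end{proof}

We also need a case of \cite[Proposition 2.1]{Ber}, which is proved there by o-minimality.

\begin{prop}\label{prop:ber}
Let $F$ be a non-constant analytic function on $[0,1]^d\times[0,1]$ with $F(y,\cdot)\not\equiv0$ for every $y$. There is $A$ such that $|\{t\in[0,1]\mid |F(y,t)|<\xi^A\}|\ll\xi$, uniformly in $y$ and $0<\xi<1$.
\end{prop}

In particular, if $F(t)=\sum y_{ik}t^ie^{kt}$ has bounded degree and $\max|y_{ik}|=1$, then
\begin{equation}\label{eq:sub}
|\{t\in[0,1]\mid |F(t)|\le\xi\}|\ll\xi^c.
\end{equation}
The same bound is classical for polynomials of bounded degree on a unit cube.

For a real ternary cubic $g$, let $g_1,g_2,g_3$ be its restrictions to the planes $y_i=1$, and put
\[
\nod g=\min_i\min_{[-1,1]^2}\big(|g_i|+|\nabla g_i|+|\det g_i''|\big).
\]
This is positive if the projective curve $g=0$ has at worst nodes.

\begin{lem}\label{lem:nodal}
There is $A$ such that if $\|g\|\le1/\xi$, $\nod g\ge\xi$ and $0<\sigma\le\xi\le1/2$, then
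\[
\int_{|y|\le1/\xi}\frac{dy}{|g(y)|+\sigma}\ll\xi^{-A}\log^3(1/\sigma).
\]
\end{lem}

\begin{proof}
We suppress powers of $\xi$. Cut $[-1,1]^2$ into squares on each of which one of $|g_i|$, $|\nabla g_i|$, $|\det g_i''|$ is bounded below. In the first two cases the set $\{|g_i|\le t\}$ has measure $\ll t$. In the third, $\nabla g_i$ is bi-Lipschitz, so $|\nabla g_i(y)|\gg|y-y_0|$, where $y_0$ minimizes $|\nabla g_i|$ on the square. A line meets the set in boundedly many intervals, so each dyadic annulus around $y_0$ contains measure $\ll t$ of it. The total is $\ll t\log(2/t)$. Dyadic summation in $t$ and radial integration give two more logarithms.
\end{proof}

We will use the following fact from \cite{Won}. For $r\le R$, the points of a ball of radius $R$ in $\R^3$ which are within $r$ of a real algebraic surface of bounded degree can be covered by $O((R/r)^2)$ balls of radius $r$.

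\begin{lem}\label{lem:cone}
There is $A$ such that if $\xi$ is small, $\|g\|=1$, $|\disc g|\ge\xi$ and $Y\ge\xi^{-A}$, then
\[
\#\{z\in\Z^3\mid 0<|z|\le Y,\ |g(z)|\le\xi^A|z|^2\}\ll\xi Y^2.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:poly}, $|\nabla g(z)|\ge\xi^{A_0}|z|^2$. For large $A$, the counted points are therefore within distance $1$ of the cone $g=0$. By the covering fact, $O(\xi^2Y^2)$ of them have $|z|\le\xi Y$, and $O(\xi^2Y^2)$ of them have no other counted point within distance $1/\xi$.

Suppose that $|z|>\xi Y$ and that $z$ and $z+w$ are both counted, with $0<|w|\le1/\xi$. Put $y=z/|z|$ and $v=w/|w|$. Taylor's formula gives $|g(y)|+|v\cdot\nabla g(y)|\ll\xi^{A-3}$. The curve $g=0$ is smooth, so by B\'ezout's theorem $g$ and $v\cdot\nabla g$ have at most $12$ common zeros on the sphere. Apply Lemma \ref{lem:poly} to the set of tuples $(g,v,y_1,\dots,y_{13})$ with $\xi^4$-separated unit vectors $y_i$. It shows that for large $A$ the possible $y$ lie in $12$ caps of radius $\xi^4$, which depend on $w$. The sector over a cap is covered by $O(\xi^{-4})$ balls of radius $\xi^4Y$, so it contains $O(\xi^4Y^2)$ counted points. There are $O(\xi^{-3})$ choices of $w$.
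\end{proof}

\subsection{Oscillatory integrals and sums}

\begin{lem}\label{lem:ns}
Let $\Lambda\ge1$, and let $a$ be supported in a ball of radius $\lesssim1$. Suppose that the derivatives of $a$ of order $k\ge0$ are $\ll_k(Z^C\Lambda^{1/2})^k$, and that those of $\varphi$ of order $k\ge2$ are $\ll_kZ^{Ck}$ on the support of $a$. Then, up to a negligible error,
\[
\Big|\int a\,e(\Lambda\varphi)\Big|\ll\big|\{x\in\operatorname{supp}a\mid |\nabla\varphi(x)|\lesssim\Lambda^{-1/2}\}\big|.
\]
\end{lem}

\begin{proof}
Cut off smoothly the region $|\nabla\varphi|\ge Z^{C'}\Lambda^{-1/2}$. If $C'$ is large, each integration by parts there gains a factor $Z^{-1}$.
\end{proof}

We call the set on the right the \emph{stationary set}. The error decays rapidly as $\min|\nabla\varphi|$ grows, so it may be summed over the frequencies in Poisson's formula.

\begin{thm}[van der Corput; {\cite[Theorem 8.20]{IK}}]\label{thm:vdc}
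Let $k\ge2$ and $t_k=(2^k-2)^{-1}$. If $0<b\le|g^{(k)}|\le Ab$ on an interval of length at most $R$, then the sum of $e(g(n))$ over the integers of this interval is
\[
\ll_k A^{2^{2-k}}b^{t_k}R+b^{-t_k}R^{1-2^{2-k}}+1.
\]
\end{thm}

\subsection{Non-degeneracy of the phase}

Let $\psi$ be a smooth function of $x=(x',x_4)\in\R^3\times\R$, and denote partial derivatives by subscripts. Put
\[
E=\det\psi'',\qquad \cH=\ker(d\psi_4),\qquad P=\psi_{44}\,E\,\disc\Hes\big(y\mapsto\psi'''[\tilde y,\tilde y,\tilde y]\big),
\]
where $\tilde y=(\psi_{44}y,-\sum_{i\le3}\psi_{4i}y_i)$ for $y\in\R^3$. Near a point with $\psi_4=0\ne\psi_{44}$, the set $\psi_4=0$ is a graph $x_4=\vartheta(x')$ with tangent space $\cH$. The critical value $\Psi(x')=\psi(x',\vartheta(x'))$ satisfies
\begin{equation}\label{eq:crit}
\Psi''=\psi''|_\cH,\qquad\Psi'''=\psi'''|_\cH,\qquad E=\psi_{44}\det\Psi''.
\end{equation}

For $\bp=(\theta,a,b,r)$ and $\eta=(\eta_0,\eta_1,\eta_2)$ consider
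\begin{equation}\label{eq:model}
\psi(j,m,n,t)=(\eta_0\partial_j+\eta_1\partial_m+\eta_2\partial_n)\big[j(m^{\theta+t}e^{at}-rn^{\theta+t}e^{bt})\big]
\end{equation}
at the point $(1,1,1,0)$. Its derivatives there are polynomial in $\bp$ and linear in $\eta$.

\begin{prop}\label{prop:nd}
There is a non-zero real polynomial $Q$ with the following property. Let $Q(\bp)\ne0$. Then $\partial\psi_4/\partial\eta_0=a-rb\ne0$, and for every $\eta\neq0$ with $\psi_4=0$:
\begin{enumerate}
\item[(a)] the vectors $(\psi_2,\psi_3)$, $(\psi_{42},\psi_{43},\psi_{44})$ and $(\psi_{44},\psi_{444})$ are non-zero;
\item[(b)] if $E=0$, then $\nabla E$ and $\nabla\psi_4$ are linearly independent;
\item[(c)] the curve $\Hes(\psi'''|_\cH)=0$ has at worst nodes;
\item[(d)] the map $(x,\eta)\mapsto\nabla_x\psi$ has a differential of rank $4$.
\end{enumerate}
Moreover, \emph{(e)} $P\ne0$ for some $\eta$ with $\psi_4=0$.
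\end{prop}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:mean}}\label{sec:red}

\begin{proof}[Proof that Theorem \ref{thm:mean} implies Theorem \ref{thm:main}]
Take $N_i=\lceil i^{2/\kappa}\rceil$. The integrals in Theorem \ref{thm:mean} are summable along $N_i$, so $R_{N_i}(f,\theta)\to\int f$ for almost every $\theta\in I$. Approximating the indicators of intervals from both sides by countably many $f$, we obtain the limit $2s$ along $N_i$, for all $s$ and almost every $\theta$. For $N_i\le N\le N_{i+1}$, the number of pairs for $(N,s)$ lies between the numbers for $(N_i,sN_i/N_{i+1})$ and $(N_{i+1},sN_{i+1}/N_i)$. Since $N_{i+1}/N_i\to1$, the full limit exists. Countably many intervals $I$ cover almost all of $(0,\infty)$.
\end{proof}

\subsection{Removing degenerate parameters}

Put $\Delta=\alpha(m^\theta-n^\theta)$ and $f_N(y)=\sum_kf(N(y+k))$. By symmetry it suffices to show that
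\begin{equation}\label{eq:goal}
\frac1N\sum_{1\le n<m\le N}\Big(f_N(\Delta)-\frac1N\int f\Big)
\end{equation}
has $L^1(I)$ norm $\ll N^{-\kappa}$. As a function of $\theta$, $\Delta$ is increasing and convex, with derivative $\gg m^{\theta-1}(m-n)$. Hence for any interval $I'\subseteq I$,
\begin{equation}\label{eq:first}
\int_{I'}|f_N(\Delta)|\,d\theta\ll\frac1N\Big(|I'|+\frac{m^{1-\min I}}{m-n}\Big).
\end{equation}
The last fraction sums to $O(N^{2-c})$ over all pairs.

We use the coordinates $(x_2,x_3,x_4)=(m/N,n/N,\theta)$, and attach to a point the parameter $\bp=(\theta,\log m,\log n,(n/m)^\theta)$. Call the point \emph{regular} if
\[
x_4\in I,\qquad Z^{-1}\le x_3\le x_2-Z^{-1},\qquad x_2\le1,\qquad|Q(\bp)|\ge Z^{-C_0}.
\]
We claim that for large $C_0$, the set where the other conditions hold and $|Q(\bp)|\le2Z^{-C_0}$ has measure $\ll Z^{-c}$.

Write $Q=\sum q_{ik}(a,b)\theta^ir^k$. By the polynomial case of \eqref{eq:sub}, some $|q_{ik}|\ge Z^{-1}$ outside a set of $(x_2,x_3)$ of measure $\ll Z^{-c}$. Fix $(x_2,x_3)$ outside this set and put $t=\theta(b-a)$, noting that $Z^{-1}\le a-b\le\log Z$. On each unit interval of $t$, after a translation, $Q$ is an exponential polynomial as in \eqref{eq:sub} with largest coefficient $\gtrsim1$. So \eqref{eq:sub} proves the claim.

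Take a smooth partition of unity $\{w_B\}$ subordinate to cubes $B$ of side $Z^{-C_1}$, with $C_1$ large. Keep the cubes whose triple consists of regular points. By the claim, the other cubes meeting the range of summation have total measure $\ll Z^{-c}$. By \eqref{eq:first}, they contribute $\ll Z^{-c}+Z^CN^{-c}$ to the norm of \eqref{eq:goal}.

\subsection{Differencing}

Fix one of the $\lesssim1$ remaining cubes $B$, and let $\theta_0$ be the last coordinate of its center. By Poisson summation its contribution to \eqref{eq:goal} is
\[
N^{-2}\sum_{j\ne0}\hat f(j/N)\sum_{m,n}w_B\,e(j\Delta).
\]
The terms $|j|>ZN$ are negligible, and the two signs of $j$ are treated alike. Split the sum smoothly into ranges $J/2\le j\le2J$. Put $u=(j,m,n)$, $x=(j/J,m/N,n/N,\theta)$ and $F(u,\theta)=j\Delta$. We are left with sums
\[
\Sigma(\theta)=\sum_{u\in\Z^3}V(u,\theta)e(F(u,\theta)),
\]
where $V$, as a function of $x$, is supported in $[\frac12,2]\times B$ and has $k$-th derivatives $\ll_kZ^{Ck}$. Theorem \ref{thm:mean} follows if $\int|\Sigma|^2\lesssim N^{4-\zeta}$.

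Let $H=N^{\max(1/2,\,1-\theta_0)+\zeta}$. Van der Corput's inequality in $(m,n)$ gives $\int|\Sigma|^2\ll(N/H)^2\sum_h|\cS_h|$. Here $h=(h_0,h_1,h_2)\in\Z^3$ with $|h_0|\le2J$ and $|h_1|,|h_2|\le H$, and
\[
\cS_h=\sum_u\int V(u+h,\theta)\overline{V(u,\theta)}\,e\big(F(u+h,\theta)-F(u,\theta)\big)\,d\theta.
\]
So we must prove
\begin{equation}\label{eq:target}
\sum_h|\cS_h|\lesssim N^{2-\zeta}H^2.
\end{equation}

The term $h=0$ is $\lesssim N^3$, which is acceptable. Suppose that $h_0\neq0$ and $|h_0|\ge Z^CJ\max(|h_1|,|h_2|)/N$, with $C$ large. Then the $\theta$-derivative of the phase is $\gtrsim|h_0|N^{\theta_0}$, and $\cS_h$ is negligible. Divide the remaining $h$ into dyadic \emph{classes} $H'\le\max(|h_1|,|h_2|)<2H'$. In a class put
\[
T=JH'N^{\theta_0-1},\qquad\eta=(h_0N/J,\,h_1,\,h_2)/H',\qquad F(u+h,\theta)-F(u,\theta)=T\psi(x).
\]
Then $1\le|\eta|\lesssim1$, and the $k$-th derivatives of $\psi$ are $\ll_kZ^{Ck}$. The same formulas define $\psi$ for real $\eta$.

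By Taylor's formula, at any point $x$ the derivatives of $\psi$ of bounded order agree up to $O(N^{-c})$ with those of \eqref{eq:model}, after $\psi$, the $x_i$ and the $\eta_i$ are rescaled by factors between $Z^{-C}$ and $Z^C$. Apply Lemma \ref{lem:poly} and Proposition \ref{prop:nd} on the compact set where $|Q(\bp)|\ge\xi$ and where $\bp$, the scaling factors and their inverses are at most $1/\xi$, with $\xi=Z^{-C}$. We find that \emph{wherever $|\psi_4|\le Z^{-C}$, properties} (a)--(d) \emph{hold with lower bounds $\gtrsim1$}. For (b) this means $|E|+|\nabla E\wedge\nabla\psi_4|\gtrsim1$. For (c) it means $\nod\Hes(\psi'''|_\cH)\gtrsim1$ in orthonormal coordinates on $\cH$.

There are two consequences. First, at such points $\psi''$ has three singular values $\gtrsim1$, since otherwise $E$ and $\nabla E$ would both be small. Second, let $g=E$ or $g=\psi_{44}$. By (a) and (b), the map $(\psi_4,g)$ is a submersion wherever both functions are small. Take a grid of cubes $\mathfrak q$ of side $\omega\le1$, and keep those on which $|\psi_4|\lesssim\omega$. Evaluating $g$ at the centers, we get for $t\ge\omega$
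\begin{equation}\label{eq:cubes}
\#\{\mathfrak q\mid |g|\le t\}\lesssim t\omega^{-3},\qquad\text{and hence}\qquad\sum_{\mathfrak q}\frac1{\max(|g|,\omega)}\lesssim\omega^{-3}.
\end{equation}

\subsection{The two main estimates}

Let $W$ be a function supported in $[\frac12,2]\times B$ whose $k$-th derivatives are $\ll_kN^{2\delta k}$. Put
\[
\cS(W)=\sum_u\int W(x)e(T\psi(x))\,d\theta.
\]
Each $\cS_h$ is of this form.

\begin{prop}\label{prop:unif}
We have
\[
|\cS(W)|\lesssim\begin{cases}T+N^2T^{-1/2}&\text{if }N\lesssim T\le N^{3/2},\\ N^{3/2}&\text{if }N^{3/2}\le T\le N^3,\\ N^3T^{-1/2}+N&\text{if }T\ge N^3.\end{cases}
\]
In particular $|\cS(W)|\lesssim N^{3/2}$ whenever $T\gtrsim N$.
\end{prop}

\begin{prop}\label{prop:gain}
Let $I\subseteq(1,\frac52)$, $J\ge N^{1-\delta}$ and $H'\ge N^{1/2-\delta}$. Then the sum of $|\cS_h|$ over the class is $\lesssim N^{3+3\zeta-c\delta}$.
\end{prop}

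\begin{proof}[Proof that Propositions \ref{prop:unif} and \ref{prop:gain} imply \eqref{eq:target}]
If $T\lesssim1$, then $h_0=0$, and the class contributes $\lesssim JN^2H'^2\lesssim N^{3-\theta_0}H\le N^{2-\zeta}H^2$.

If $Z^C\le T\le Z^{-C}N$ with $C$ large, apply Poisson summation in $(m,n)$. The non-zero frequencies are negligible because $T|\nabla\psi|<N/2$. The zero frequency is negligible by (a) and Lemma \ref{lem:ns}. So we may assume that $T\gtrsim N$.

Let $\theta_0>1/2$, so that the right side of \eqref{eq:target} is $N^{3+\zeta}$. A class has $\lesssim H'^2(1+JH'/N)\lesssim N^{3/2+3\zeta}$ elements. If $J<N^{1-\delta}$ or $H'<N^{1/2-\delta}$, this bound improves by a factor $N^{-\delta}$, and Proposition \ref{prop:unif} suffices. Otherwise $T=N^{\theta_0+1/2+O(\delta)}$. If $I\subseteq(\frac12,1)$ or $I\subseteq(\frac52,\infty)$, Proposition \ref{prop:unif} gives $|\cS_h|\ll N^{3/2-c}$. If $I\subseteq(1,\frac52)$, we use Proposition \ref{prop:gain}.

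Finally let $\theta_0<1/2$, so that $N\lesssim T\lesssim N^{1+\zeta}$. Poisson summation in $u$ and Lemma \ref{lem:ns} give, up to a negligible error,
\begin{equation}\label{eq:B}
|\cS(W)|\ll JN^2\sum_{\nu\in T^{-1}(J\Z\times N\Z^2)}\big|\{x\mid|\nabla\psi(x)-(\nu,0)|\lesssim T^{-1/2}\}\big|.
\end{equation}
Only $\lesssim T^3/(JN^2)$ frequencies occur. For each of them, (d) shows that the set of $(x,\eta)$ satisfying the inequality has measure $\lesssim T^{-2}$. The values of $\eta$ form a grid with spacings $\lesssim N^{\theta_0-1}\le T^{-1/2}$ and density $\lesssim H^3$, so the sum over $h$ may be replaced by an integral. The class contributes $\lesssim TH^3\lesssim N^{2-\theta_0+2\zeta}H^2$, which is acceptable.
\end{proof}

\section{Proof of Proposition \ref{prop:unif}}\label{sec:unif}

\subsection{Small and large $T$}

Let $N\lesssim T\le N^{3/2}$. We use \eqref{eq:B} and the cubes of \eqref{eq:cubes} with $\omega=Z^{-C}N/T$, so that $T^{-1/2}\lesssim\omega$. Each cube meets the stationary sets of $\lesssim N/J$ frequencies.

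If $|E|\ge Z^C\omega$ on the cube, with $C$ large, then the least singular value of $\psi''$ exceeds the variation of $\psi''$. So $\nabla\psi$ is injective on the cube, and each stationary set has measure $\lesssim T^{-2}/|E|$ in it. There are $\lesssim\omega^{-2}$ other cubes. On these the measure is $\lesssim T^{-3/2}\omega$, because $\psi''$ has three singular values $\gtrsim1$. Thus
\[
|\cS(W)|\lesssim N^3\big(T^{-2}\omega^{-3}+T^{-3/2}\omega^{-1}\big)\lesssim T+N^2T^{-1/2}.
\]

Let $T\ge N^3$. Apply Lemma \ref{lem:ns} in $\theta$ alone, and use cubes of side $\omega=1/N$. Each cube involves $\lesssim1$ values of $u$. For each of these, the stationary set has length $\lesssim T^{-1/2}/|\psi_{44}|$ in the cube if $|\psi_{44}|\ge Z^C\omega$, and length at most $\omega$ in any case. By \eqref{eq:cubes}, $|\cS(W)|\lesssim N^3T^{-1/2}+N$.

\subsection{A second differencing}

Let $N^{3/2}\le T\le N^3$ and $T^{-1/3}\le\rho\le T^{-1/3}N^\delta$. Put
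\begin{gather*}
L=N\rho,\qquad\Lambda=T\rho,\qquad M=\Lambda/N,\\
\cL_0=\rho^{-1}(J^{-1}\Z\times N^{-1}\Z^2),\qquad\cL_1=\Lambda^{-1}(J\Z\times N\Z^2).
\end{gather*}
Note that $L,M\ge1$. Let $\mu$ be counting measure in $u$ times Lebesgue measure in $\theta$, viewed on the $x$-space. It is invariant under translation by $\rho\lambda$ for $\lambda=(\lambda',\tau)\in\cL_0\times\R$. Let $\mathsf m$ be the probability measure on $\cL_0\times\R$ with density proportional to $\prod_i\chi(\lambda_i)$. Then $\cS(W)=\int S\,d\mu$, where
\[
S(x)=\int W(x+\rho\lambda)\,e(T\psi(x+\rho\lambda))\,d\mathsf m(\lambda).
\]
Since $\Lambda^{-1/2}\le\rho$, Lemma \ref{lem:ns} in $\tau$ shows that $S$ is negligible outside
\[
\cZ=\{x\mid\operatorname{dist}(x,\operatorname{supp}W)\ll\rho,\ |\psi_4(x)|\lesssim\rho\}.
\]
By the second condition in (a), and since $\rho\ge1/N$, we have $\mu(\cZ)\lesssim JN^2\rho$.

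Apply the Cauchy--Schwarz inequality on $\cZ$, extend the integral of $|S|^2$ to the whole space, expand the square, and use Poisson summation in $u$. The normalizing constant of $\mathsf m$ is $\gg JN^2\rho^3$, so
\begin{equation}\label{eq:AB}
|\cS(W)|^2\ll\mu(\cZ)\,\rho^{-3}\Big|\sum_{\lambda'\in\cL_0}\sum_{\nu\in\cL_1}\cI(\lambda',\nu)\Big|+1.
\end{equation}
Here
\[
\cI(\lambda',\nu)=\iint a(x,\lambda)e(\Lambda\varphi)\,dx\,d\tau,\qquad\varphi=\frac{\psi(x+\rho\lambda)-\psi(x)}\rho-\nu\cdot x',
\]
and $a$ is the product of $W(x+\rho\lambda)\overline{W(x)}$ with a function of $\lambda\in\R^4$ having bounded support and bounded derivatives. On the stationary set of $\cI(\lambda',\nu)$ we have
\begin{equation}\label{eq:stat}
|\psi''(x)\lambda-(\nu,0)|\lesssim\rho,\qquad|\psi_4(x)|\lesssim\rho.
\end{equation}
The Jacobian matrix of $(\psi''\lambda,\psi_4)$ with respect to $(x,\tau)$ is
\[
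\fM(x,\lambda)=\begin{pmatrix}\psi'''[\lambda]&\nabla\psi_4\\ \nabla\psi_4^{\,T}&0\end{pmatrix}.
\]
For $\lambda\in\cH$, its determinant is a constant multiple of $|\nabla\psi_4|^2\Hes(\psi'''|_\cH)(\lambda)$.

\begin{lem}\label{lem:count}
For $\rho=T^{-1/3}$ we have $\sum_{\lambda',\nu}|\cI(\lambda',\nu)|\lesssim(N/J)\rho^2$.
\end{lem}

By \eqref{eq:AB}, this gives the remaining case of Proposition \ref{prop:unif}.

\begin{proof}
Here $LM=1/\rho$. The set $\cL_0$ is $\gtrsim1/L$-separated, and $\cL_1$ is a union of $\lesssim N/J$ sets which are $\gtrsim1/M$-separated. We restrict $\nu$ to one of these and show that the sets \eqref{eq:stat} have total measure $\lesssim\rho^2$.

Put $Y=\min(L,M)$ and $\omega=1/\max(L,M)=\rho Y$, so that $\omega^2\le\rho$. Cut the $x$-space into cubes $\mathfrak q$ of side $\omega$ and the $\tau$-axis into intervals of length $\omega$. On the product of a cube and an interval, the map $(\psi''\lambda,\psi_4)$ is affine up to an error $\lesssim\rho$. Let $s_1,\dots,s_5$ be the singular values of $\fM$ at the center. For given $\lambda'$ and $\nu$, the part of \eqref{eq:stat} in this product has measure
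\[
\lesssim\prod_{i=1}^5\min(\omega,\rho/s_i)=\frac{\rho^5}{D(x,\lambda)},\qquad D=\prod_{i=1}^5\max(s_i,1/Y).
\]
Moving $\lambda$ by $\lesssim1/Y$ changes $D$ by a factor $\lesssim1$.

Fix $\mathfrak q$, with center $x$. Call a triple consisting of $\lambda'$, a $\tau$-interval and $\nu$ \emph{active} if the part just considered is non-empty. Then $|\psi''(x)\lambda-(\nu,0)|\lesssim\omega$. The fourth coordinate shows that $\lambda$ is within $\lesssim\omega$ of $\cH$. We count the active triples with $\lambda$ in a given cube of side $1/Y$.

\begin{itemize}
\item If $L\le M$, there are $\lesssim1$ choices of $\lambda'$. The fourth coordinate then leaves $\lesssim1/\max(|\psi_{44}|,\omega)$ intervals, and for each of them there are $\lesssim1$ choices of $\nu$.
\item If $M<L$, there are $\lesssim1$ choices of $\nu$. For each of them the points $\lambda$ are $\gtrsim\omega$-separated and satisfy $|\psi''(x)\lambda-(\nu,0)|\lesssim\omega$. Three singular values of $\psi''$ are $\gtrsim1$, so a volume comparison gives $\lesssim1/\max(|E|,\omega)$ such points.
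\end{itemize}

Write $g=\psi_{44}$ in the first case and $g=E$ in the second. The contribution of $\mathfrak q$ is
\[
\lesssim\frac{\rho^5Y^3}{\max(|g|,\omega)}\int_{\lambda\in\cH,\ |\lambda|\lesssim1}\frac{d\lambda}{D(x,\lambda)}.
\]
Since $D\ge\max(|\det\fM|,N^{-5})$, the integral is $\lesssim1$ by (c) and Lemma \ref{lem:nodal}. Summing over $\mathfrak q$ by \eqref{eq:cubes} gives $\rho^5Y^3\omega^{-3}=\rho^2$.
\end{proof}

\section{Proof of Proposition \ref{prop:gain}}\label{sec:gain}

Now $T=N^{\theta_0+1/2+O(\delta)}$ lies between $N^{3/2}$ and $N^3$. Write the weight of $\cS_h$ as $W^0+W^1$, where $W^0$ is its product with $\chi(N^\delta P(x))$. The class has $\lesssim N^{3/2+3\zeta}$ elements, so the proposition follows from the next two lemmas and the Cauchy--Schwarz inequality.

\begin{lem}\label{lem:bad}
$\sum_h|\cS(W^0)|^2\lesssim N^{9/2+3\zeta-c\delta}$.
\end{lem}

\begin{proof}
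Take $\rho=T^{-1/3}$. By \eqref{eq:AB} and Lemma \ref{lem:count}, $|\cS(W^0)|^2\lesssim N\mu(\cZ)/(J\rho)+1$. Cut the $x$-space into $\lesssim s^{-4}$ cubes of side $s=N^{-\delta}$. The part of $\cZ$ in one cube has measure $\lesssim JN^2\rho s^3$. It is empty unless $|\psi_4|+|P|\lesssim s$ at the center.

For a fixed center we count the $h$ with this property. The condition on $\psi_4$ puts $\eta_0$ within $\lesssim s$ of a linear function of $(\eta_1,\eta_2)$, which leaves $\lesssim sJH'/N$ values of $h_0$ for each $(h_1,h_2)$. Substitute this linear function in $P$. Up to an error $\lesssim s$ we get a binary form in $(\eta_1,\eta_2)$, whose largest coefficient is $\gtrsim1$ by (e) and Lemma \ref{lem:poly}. By \eqref{eq:sub} for polynomials, there are $\lesssim s^cH'^2$ possible pairs $(h_1,h_2)$. Hence $\sum_h\mu(\cZ)\lesssim JN^2\rho\,s^cH^3$.
\end{proof}

\begin{lem}\label{lem:good}
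$|\cS(W^1)|^2\lesssim N^{3-3\delta}$ for every $h$ in the class.
\end{lem}

To prove this we take $\rho=T^{-1/3}N^\delta$ in \eqref{eq:AB}, which reads
\[
|\cS(W^1)|^2\lesssim N^3\rho^{-2}\Big|\sum\cI(\lambda',\nu)\Big|+1.
\]
On the stationary set of $\cI(0,0)$ we have $|\psi_4(x',x_4+\rho\tau)|\lesssim\Lambda^{-1/2}$. We also have $|\tau|\lesssim\Lambda^{-1/2}$, because $\nabla_x\varphi=\tau\nabla\psi_4+O(Z^C\rho\tau^2)$. So $|\cI(0,0)|\lesssim\Lambda^{-1}=\rho^2N^{-3\delta}$, which is acceptable. It remains to prove
\begin{equation}\label{eq:off}
\sum_{(\lambda',\nu)\ne(0,0)}\cI(\lambda',\nu)\ll\rho^2N^{-c},
\end{equation}
where, as always, $c$ does not depend on $\delta$. \emph{For the rest of this section, $\lesssim$ allows factors $N^{C\delta}$}, and $\approx$ means that $\lesssim$ holds in both directions.

The lattices $\cL_0$ and $\cL_1$ have spacings $\approx1/L$ and $\approx1/M$. Moreover
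\[
L\approx N^{(5-2\theta_0)/6},\qquad M\approx N^{(2\theta_0-2)/3},\qquad LM\approx\rho^{-1},\qquad\Lambda\approx\rho^{-2}.
\]
Put $Y=\min(L,M)$ and $K=(\max(L,M)/Y)^{1/2}$. Our hypotheses on $I$ give $Y,K\ge N^c$.

On the support of $W^1$ we have $|P|\gtrsim1$. After cutting it into $\lesssim1$ pieces, we may use the graph $x_4=\vartheta(x')$ and the function $\Psi$ of \eqref{eq:crit}, with
\[
|\psi_{44}|\approx|\det\Psi''|\approx|\disc\Hes\Psi'''|\approx1.
\]
Let $\sigma=N^{-c_1}$, where $c_1$ is small in terms of $I$ alone. The cutoff $\chi(\det\fM/\sigma)$ splits each $\cI$ into a degenerate and a non-degenerate part.

\subsection{The degenerate part}

Conditions \eqref{eq:stat} confine each of $x_4$ and $\tau$ to an interval of length $\lesssim\rho$, and they imply $|\Psi''(x')\lambda'-\nu|\lesssim\rho$. Thus it suffices to show that
\begin{equation}\label{eq:deg}
\sum_{(\lambda',\nu)\neq(0,0)}\big|\{x'\mid|\Psi''\lambda'-\nu|\lesssim\rho,\ |\det\Psi'''[\lambda']|\lesssim\sigma\}\big|\ll N^{-c}.
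\end{equation}

Let $y$ be the variable in the coarser lattice. That is, put $y=\lambda'$ and $\Phi_y=\Psi''y$ if $L<M$, and put $y=\nu$ and $\Phi_y=(\Psi'')^{-1}y$ otherwise. The first condition in \eqref{eq:deg} says that $\Phi_y(x')$ is within $\lesssim\rho$ of a point of the finer lattice, whose spacing is $\approx Y\rho$. In particular $y=0$ forces $(\lambda',\nu)=(0,0)$.

Label the points $y\ne0$ by their coordinates $z\in\Z^3$, so that $0<|z|\lesssim Y$. The Jacobian matrix of $\Phi_y$ is $\Psi'''[y]$ or $-(\Psi'')^{-1}\Psi'''[(\Psi'')^{-1}y]$. In both cases its determinant is $Y^{-3}g(z)$, where $g$ is a cubic form depending on $x'$ with $\|g\|\approx|\disc g|\approx1$. By Lemma \ref{lem:poly}, $|\nabla g(z)|\gtrsim|z|^2$. Hence the singular values of this matrix satisfy
\[
s_1,s_2\approx|z|/Y,\qquad s_3\approx d(z)/Y,\qquad\text{where } d(z)=|g(z)|/|z|^2.
\]

Cut the $x'$-space into cubes of side $\omega=\rho^{1/2}\approx1/(KY)$. On each of them $\Phi_y$ is affine up to an error $\lesssim\rho$. Its image comes within $\lesssim\rho$ of $\lesssim\prod_i(1+\omega s_i/(Y\rho))$ points of the finer lattice. Each such point accounts for a proportion $\lesssim\prod_i\omega/\max(s_i,\omega)$ of the cube. The product of these two bounds is
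\[
\lesssim Y^{-3}\prod_{i=1}^3\Big(1+\frac{Y}{\max(KYs_i,1)}\Big)\lesssim Y^{-3}\Big(1+\frac{Y^2}{K^2|z|^2}\Big)\Big(1+\frac{Y}{1+Kd(z)}\Big).
\]
We sum this, for a fixed cube, over the $z$ with $|g(z)|\lesssim\sigma Y^3$. A point $z$ is within $\lesssim d(z)$ of the cone $g=0$, so the covering fact gives
\[
\#\{|z|\le R\mid d(z)\le t\}\lesssim(1+t)R^2.
\]
Expanding the product, we get three contributions.
\begin{itemize}
\item The term $Y^{-3}$ gives $\lesssim\sigma^c$, by \eqref{eq:sub} for polynomials and $1/Y\le\sigma$.
\item The terms containing $K^{-2}$ give $\lesssim K^{-2}\sum_z|z|^{-2}(1+d(z))^{-1}\lesssim K^{-2}$.
\item The term $Y^{-2}(1+Kd(z))^{-1}$ gives $\lesssim K^{-1/2}$ from the points with $d(z)\ge K^{-1/2}$. The other points give $\lesssim N^{-c}$, by Lemma \ref{lem:cone} with $\xi$ a small fixed power of $1/N$.
\end{itemize}
This proves \eqref{eq:deg}.

\subsection{The non-degenerate part}

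The non-degenerate part of $\cI(0,0)$ is negligible, so we may sum over all $y=(\lambda',\nu)\in\cL_0\times\cL_1$. The phase $\varphi$ differs from
\[
\varphi_0=\lambda\cdot\nabla\psi(x)-\nu\cdot x'
\]
by $\lesssim\rho$, together with its derivatives of bounded order. The Hessian matrix of $\varphi_0$ in $(x,\tau)$ is $\fM$, and now $|\det\fM|\ge\sigma$.

Take a smooth partition of unity in $(x,\tau,y)$ at scale $\sigma^C$. Each piece is either negligible, or lies in a small ball in which $\varphi$ and $\varphi_0$ have unique critical points for each $y$. Denote the critical values by $\varphi^*(y)$ and $\varphi^*_0(y)$. By stationary phase \cite[Theorems 7.7.5 and 7.7.6]{Hor}, the piece of $\cI(y)$ equals
\[
\Lambda^{-5/2}\big(b(y)e(\Lambda\varphi^*(y))+O(\sigma^{-C}\Lambda^{-1})\big),\qquad|b|+|\nabla b|\ll\sigma^{-C}.
\]
There are $\lesssim\rho^{-3}$ relevant points $y$, and $\Lambda^{-5/2}\rho^{-3}\approx\rho^2$. It is therefore enough to show, with $c$ independent of $c_1$, that for each piece
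\begin{equation}\label{eq:dual}
\sum_yb(y)e(\Lambda\varphi^*(y))\ll\sigma^{-C}N^{-c}\rho^{-3}.
\end{equation}

Let $R=Y^{1/2}$, and define $k\ge3$ by $R^{k-2}\le\Lambda<R^{k-1}$. It is bounded in terms of $I$. At the critical point of $\varphi_0$ we have $\Psi''(x')\lambda'=\nu$ and $\nabla_\nu\varphi_0^*=-x'$. Differentiating the first equation in $\nu$ gives $\|\partial_\nu^2\varphi_0^*\|\gtrsim1$. The function $\varphi_0^*$ is homogeneous of degree $1$ in $y$, so $\partial_\nu^2\varphi_0^*$ is homogeneous of degree $-1$. Differentiating it $k-2$ times in the radial direction, we obtain $\|D^k\varphi_0^*\|\gtrsim1$. Hence some $v\in\{0,\dots,k\}^6$ satisfies $|\partial_v^k\varphi_0^*|\gtrsim1$ at the center of the piece.

Choose $\tilde v\in\cL_0\times\cL_1$ with $|R\tilde v-v|\lesssim Y^{-1/2}$. Provided that the scale $\sigma^C$ is fine enough and $c_1$ is small, we then have
\[
\sigma^CR^{-k}\le|\partial_{\tilde v}^k\varphi^*|\le\sigma^{-C}R^{-k}
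\]
throughout the piece. Its lattice points split into $\lesssim\rho^{-3}/R$ progressions with difference $\tilde v$, each of length at most $R$. Since $R^{-2}\le\Lambda R^{-k}<R^{-1}$, Theorem \ref{thm:vdc} and partial summation bound the sum over each progression by
\[
\sigma^{-C}\big(R^{1-t_k}+R^{1+2t_k-2^{2-k}}\big).
\]
For $k\ge3$ we have $2t_k<2^{2-k}$, so this is $\ll\sigma^{-C}RN^{-c}$. This proves \eqref{eq:dual}. Choosing $c_1$ small, we obtain \eqref{eq:off}, and with it Lemma \ref{lem:good} and Proposition \ref{prop:gain}.\qed

\appendix

\section{Proof of Proposition \ref{prop:nd}}\label{app}

\subsection{Plane cubics}

We use the following classical facts over $\mathbb C$ (see \cite[Chapter 10]{Dol}). A ternary cubic is semistable for $\mathrm{SL}_3$ exactly when it is non-zero and its curve has at worst nodes. The unstable cubics form a Zariski closed set. The orbit closure of a semistable cubic contains a non-zero form $s(x^3+y^3+z^3)+txyz$, and every such form is semistable.

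The Hessian of this form is $-6st^2(x^3+y^3+z^3)+(216s^3+2t^3)xyz$, which is non-zero. Hence the Hessian of a semistable cubic is semistable. The same formula shows that the Hessian of a smooth cubic with non-zero $j$-invariant is smooth.

\subsection{A limiting family}

We allow complex $\bp$ and $\eta$. In place of (c) we prove that $\psi'''$ is semistable on every hyperplane annihilated by $d\psi_4$. Each of the conditions in (a)--(d) fails on a Zariski closed set of $(\bp,[\eta])\in\mathbb C^4\times\PP^2$, whose projection to $\mathbb C^4$ is closed. The failure of (e) is also a closed condition where $a\ne rb$. So it suffices to verify each condition separately, for a single $\bp$.

For $\bp=(0,1,0,1)$ we have $\psi(1,1,1,t)=\eta_0(e^t-1)+\eta_1te^t-\eta_2t$. Its first three derivatives at $0$ vanish only if $\eta=0$. This gives the third condition in (a).

For the other conditions take $\theta=3$, replace $(a,b,t)$ by $(Ra,Rb,t/R)$, and let $R\to\infty$. The conditions are open and are unaffected by rescaling $t$, so we may verify them for the limit. After rescaling $\eta_1$ and $\eta_2$, the limit is
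\[
\psi=e^{at}m^2(\eta_0m+\eta_1j)-re^{bt}n^2(\eta_0n+\eta_2j).
\]
We assume $abr(a-b)(a-rb)\ne0$ and put $k_i=\eta_0+\eta_i$. The equation $\psi_4=0$ defines the line $ak_1=rbk_2$ in $\PP^2$. On this line $\psi_{44}=a(a-b)k_1$.

Use the coordinates $j=1+w$, $m=j+u$, $n=j+v$, and put
\[
\beta=\frac b{b-a},\qquad\gamma=1-\beta,\qquad p=\frac{\eta_0}{k_1},\qquad q=\frac{\eta_0}{k_2}=\frac{rb}ap.
\]
If $k_1\ne0$, we can solve $\psi_4=0$ for $t$. Up to a non-zero constant, the critical value is
\begin{gather*}
\Psi=j^3f_1(u/j)f_2(v/j),\\
f_1(u)=(1+u)^{2\beta}(1+pu)^\beta,\qquad f_2(v)=(1+v)^{2\gamma}(1+qv)^\gamma.
\end{gather*}

\subsection{Conditions (a), (b) and (d)}

We have $\psi_2=\eta_0+2k_1$ and $\psi_3=-r(\eta_0+2k_2)$. If both vanish, then $k_1=k_2$, so $k_1=0$ and $\eta=0$. If $\psi_{44}=0$, then $\psi_{42}=a\eta_0\ne0$. This proves (a).

Put $A_i=\beta(2+p^i)$ and $B_i=\gamma(2+q^i)$. Direct differentiation gives
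\begin{align*}
\det\Psi''&=2(3A_2B_2-A_1^2B_2-B_1^2A_2)\\
&=4\beta\gamma\big[\beta(1-p)^2(2+q^2)+\gamma(1-q)^2(2+p^2)\big].
\end{align*}
Take $(a,b,r)=(1,-1,1)$, so that $\beta=\gamma=\frac12$ and $q=-p$. The bracket becomes $(1+p^2)(2+p^2)$. By \eqref{eq:crit}, the quartic form $E$ has four distinct zeros on the line $\psi_4=0$, and hence no others. At these zeros $p,q\notin\{0,1\}$.

At nearby points $(j,m,n)$ the same formula holds up to a non-vanishing factor, with $p=\eta_0m/(\eta_0m+\eta_1j)$ and $q=\eta_0n/(\eta_0n+\eta_2j)$. These are local coordinates in $(m,n)$ when $p,q\notin\{0,1\}$. The four zeros are simple, so $E$ has non-zero differential along the hypersurface $\psi_4=0$. This proves (b).

For (d) we keep these parameters. We may assume $E=0$, so that $\eta_0\ne0$. Suppose that the direction $(w,u,v,t)$ annihilates $\psi''$ and the differentials of the three functions $\partial\psi/\partial\eta_i$. The functions with $i=1,2$ give
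\[
3w+2u+at=0,\qquad 3w+2v+bt=0.
\]
The function with $i=0$ then gives $u=rv$, and $d\psi_4=0$ gives $\eta_0(au-rbv)=0$. So $u=v=0$, and then $w=t=0$.

\subsection{Conditions (c) and (e)}

Suppose first that $k_1=0$. Then $\psi=\eta_0(ue^{at}m^2-rve^{bt}n^2)$, and $\cH$ is given by $au=rbv$. The cubic Taylor term on $\cH$ is $u$ times a quadratic form. On $u=0$ this form is a non-zero multiple of $abt^2-2w^2$. So the curve is the union of a line and a conic meeting it in two distinct points, and it has only nodes.

For $k_1\ne0$ we need the cubic Taylor term of $\Psi$. Let $p=[p_0:p_1]$ range over $\PP^1$ by writing $f_1=(1+p_0u)^{2\beta}(1+p_1u)^\beta$, and do the same for $q$. The pairs $(p,q)$ for which the cubic is unstable form a closed set $U_\beta\subseteq\PP^1\times\PP^1$.

On the line $q=0$ we have $\Psi=jn^2(j/n)^{2\beta}f_1(u/j)$. Put $n=1+\beta^{1/2}z$. As $\beta\to0$, the cubic term in $(w,u,z)$, divided by $\beta$, tends to
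\begin{equation}\label{eq:W}
wz^2+\frac{2p_0^3+p_1^3}3\,u^3+\frac{2p_0^2+p_1^2}2\,u^2w-\frac{w^3}3.
\end{equation}
If $2p_0^3+p_1^3\ne0$, this is a Weierstrass cubic. Its polynomial in $u$ has no linear term and a non-zero constant term, so it has no triple root. If $2p_0^3+p_1^3=0$, then $2p_0^2+p_1^2\ne0$, and \eqref{eq:W} is a smooth conic together with a transversal line. So \eqref{eq:W} is always semistable.

By compactness, $U_\beta$ misses the line $q=0$ for small $\beta\neq0$, and hence for all but finitely many $\beta$. By the symmetry between $m$ and $n$, the same holds for the line $p=0$. Every curve in $\PP^1\times\PP^1$ meets one of these two lines. So for a general $\beta$ the set $U_\beta$ is finite and does not contain $(0,0)$. We can then choose $r$ so that the line $q=(rb/a)p$ avoids it. By \eqref{eq:crit}, this proves (c).

Finally, for $p_0=0$ the cubic \eqref{eq:W} is smooth with non-zero $j$-invariant, because $2u^3+3u^2-2$ and its derivative both have simple roots. Hence $\Hes\Psi'''$ is smooth for general $(\beta,p,q)$, and $\det\Psi''\ne0$ there as well. A general triple $(\beta,p,q)$ arises from some $(a,b,r,\eta)$ with $\psi_4=0\neq\psi_{44}$. This proves (e).\qed

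\end{document}
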